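\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}

\title[The limit shape of Fishburn permutations]{The limit shape of Fishburn permutations\\ and related bivincular classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fishburn permutation; Weak ascent sequence; Bivincular pattern; Permuton; Dilogarithm.}

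\begin{document}

\begin{abstract}
We show that random Fishburn permutations and random weak Fishburn permutations have the same limit shape. Up to a change of coordinates it is the measure $da\,db/(1-ab)$ on the unit square, whose total mass is $\zeta(2)$. More generally, we consider all bivincular patterns with one adjacency of positions and one adjacency of values that share exactly one letter. We determine which of them have $n!\,(6/\pi^2)^{n+o(n)}$ avoiders, and we prove that all of these have this limit shape, up to symmetry. The remaining ones have exponentially more avoiders. We also find the growth constant and the limit shape when occurrences of the Fishburn pattern are given an arbitrary weight. As a consequence, a typical Fishburn permutation of length $n$ has about $n^2/5$ inversions.
\end{abstract}
\maketitle

\section{Introduction}

Ascent sequences were introduced by Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BMCDK}. They encode (2+2)-free posets, Stoimenow matchings, and the \emph{Fishburn permutations}, which are those that avoid the bivincular pattern $F=2|3\overline{1}$. In this notation a vertical bar joins two letters that must be adjacent in position, and an overline marks the smaller of two letters that must be adjacent in value. B\'enyi, Claesson and Dukes~\cite{BCD} showed that weak ascent sequences encode the \emph{weak Fishburn permutations}, which avoid $W=3|41\overline{2}$. Dukes and Sagan~\cite{DS} went on to the patterns $(d-1)|d\,12\cdots\overline{(d-2)}$. Their sequences inject into the corresponding avoidance classes, but in general do not encode all of them.

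Let $S_n(p)$ be the set of permutations of length $n$ that avoid $p$, and let $\rho_0=1/\zeta(2)=6/\pi^2$. A theorem of Zagier~\cite{Zagier} gives
\[
|S_n(F)|\sim \mathrm{const}\cdot n!\,\rho_0^{\,n}\sqrt n .
\]
His proof, and its extensions by Hwang, Jin and Schlosser~\cite{HJ,HJS}, start from explicit $q$-series. Such a series is not available for most other patterns. In this paper we ask which patterns share the growth constant $\rho_0$, and what a typical avoider looks like. We answer both questions for the following family.

\begin{definition}\label{def:hook}
A \emph{hook pattern} is a bivincular pattern with exactly two requirements. One letter, the \emph{pivot}, must be adjacent in position to a second letter, its \emph{position partner}, and adjacent in value to a third letter, its \emph{value partner}. After applying reverse and complement we may, and always will, assume that the position partner is larger than the pivot and that the value partner is to the right of the pivot. The \emph{corner} of the pattern is the set of letters that are both larger than the position partner and to the right of the value partner.
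\end{definition}

Some examples are listed in Table~\ref{tab}.

\begin{table}[!ht]
\[
\def\arraystretch{1.25}
\begin{array}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}\hline
\text{pattern}&\text{pivot}&\text{position partner}&\text{value partner}&\text{corner}\\ \hline
2|3\overline1&2&3&1&\emptyset\\
3|41\overline2&3&4&2&\emptyset\\
4|512\overline3&4&5&3&\emptyset\\
\overline1|32&1&3&2&\emptyset\\
2|3\overline14&2&3&1&\{4\}\\ \hline
\end{array}
\]
\caption{Some hook patterns.\label{tab}}
\end{table}

Limit shapes of permutations are \emph{permutons}, that is, probability measures on $[0,1]^2$ with uniform marginals~\cite{HKMRS,BFW}. For $\pi\in S_n$ and a permuton $\mu$ let
\[
\dist(\pi,\mu)=\sup_{x,y\in[0,1]}\Big|\tfrac1n\#\{i: i>xn,\ \pi_i>yn\}-\mu\big([x,1]\times[y,1]\big)\Big|.
\]
Recall the dilogarithm $\Li(z)=-\int_0^z\log(1-u)\,du/u$.

\begin{definition}\label{def:mu}
For $t\ge0$ with $t\neq1$ let $w=1-t$, and let
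\[
\rho(t)=\frac{w}{\Li(w)},\qquad \varphi_t(a)=1-\frac{\Li(wa)}{\Li(w)}\quad(0\le a\le1).
\]
The permuton $\mu_t$ is the image of the measure $\rho(t)\,da\,db/(1-wab)$ on $[0,1]^2$ under the map $(a,b)\mapsto(\varphi_t(b),\varphi_t(a))$. Equivalently,
\[
\mu_t\big([\varphi_t(b),1]\times[\varphi_t(a),1]\big)=\Li(wab)/\Li(w).
\]
\end{definition}

Note that $\rho(0)=\rho_0$. The permuton $\mu_0$ is built from the classical integral $\zeta(2)=\iint da\,db/(1-ab)$. It has a positive density, which is unbounded at the lower left corner of the square. Our main result is the following theorem.

\begin{theorem}\label{th:main}
Let $p$ be a hook pattern.
\begin{enumerate}
\item[(a)] If the corner of $p$ is empty, then $|S_n(p)|=n!\,\rho_0^{\,n}e^{o(n)}$. Moreover, for every $\eps>0$ there is a $c>0$ such that, for large $n$, the proportion of $\pi\in S_n(p)$ with $\dist(\pi,\mu_0)>\eps$ is at most $e^{-cn}$.
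\item[(b)] If the corner of $p$ is not empty, then $\liminf_n(|S_n(p)|/n!)^{1/n}>\rho_0$.
\end{enumerate}
\end{theorem}

Part (a) covers the Fishburn permutations, the weak Fishburn permutations, and all the classes of Dukes and Sagan. To our knowledge the limit shape is new even for $F$. It determines the frequency of every classical pattern.

\begin{corollary}\label{cor:dens}
Let $p$ be a hook pattern with empty corner, let $\pi$ be uniform in $S_n(p)$, and let $\sigma\in S_k$. The proportion of $k$-letter subwords of $\pi$ that are occurrences of $\sigma$ converges in probability to
\[
\frac{k!}{\zeta(2)^k}\sum_{j_1,\dots,j_k\ge1}\ \prod_{l=1}^k\Big(\sum_{i\ge l}j_i\Big)^{-1}\Big(\sum_{i:\,\sigma_i\ge\sigma_l}j_i\Big)^{-1}.
\]
For $\sigma=12\cdots k$ this equals $6^k k!/(2k+1)!$. In particular, the proportion of pairs that are inversions converges to $2/5$.
\end{corollary}

Both parts of Theorem~\ref{th:main} are derived from a weighted model. Eriksen and Sj\"ostrand~\cite{ES} found the generating function for permutations by their number of occurrences of $F$. We show that, when each occurrence has weight $t>0$, the growth constant is $\rho(t)$ and the limit shape is $\mu_t$. This is an analogue of Starr's theorem~\cite{Starr} on permutations weighted by inversions, where a logarithm plays the role of the dilogarithm.

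In Section~\ref{sec:sites} we extend the active sites of~\cite{BMCDK,BCD} to all hook patterns and state the result on the weighted model. In Section~\ref{sec:walk} we compare that model with a random walk on a circle, and in Section~\ref{sec:shape} we use the walk to find the limit shape. Theorem~\ref{th:main} and Corollary~\ref{cor:dens} are proved in Section~\ref{sec:patterns}.

\section{Hooks and active sites}\label{sec:sites}

Fix a \emph{type} $(\alpha,\beta)\in\{1,-1\}^2$. Let us say that the letter $v=\pi_i$ \emph{looks up} if $\pi_{i+\alpha}$ exists and is larger than $v$. It \emph{looks right} if $v+\beta$ exists and is to the right of $v$. A letter that does both is a \emph{hook}, and $h(\pi)$ is the number of hooks of $\pi$.

Every hook pattern has a type for which the pivot of each occurrence is a hook. The type of $F$ and $W$ is $(1,-1)$, and for this type $h$ counts the occurrences of $F$. Let
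\[
Z_n(t)=\sum_{\pi\in S_n}t^{h(\pi)}\qquad\text{and}\qquad P_t(\pi)=t^{h(\pi)}/Z_n(t).
\]

\begin{theorem}\label{th:gibbs}
Fix a type and $T\ge2$, and let $t\in(0,T]$ with $t\ne1$.
\begin{enumerate}
\item[(a)] We have $Z_n(t)=n!\,\rho(t)^ne^{o(n)}$.
\item[(b)] For every $\eps>0$ there is a $c>0$, depending only on $\eps$ and $T$, such that $P_t(\dist(\pi,\mu_t)>\eps)\le e^{-cn}$ for $n\ge n_0(t,\eps)$.
\item[(c)] Let $J(\pi)$ be the number of letters that look right but not up. Under $P_t$, the ratio $J(\pi)/n$ converges in probability to $(1-\rho(t))/(1-t)$.
\end{enumerate}
\end{theorem}

It will be important that $c$ does not depend on $t$, since we shall let $t$ tend to $0$.

Let $\pi^{(i)}$ be the subword of $\pi$ formed by the letters $1,\dots,i$. \emph{Step} $i$ produces $\pi^{(i+1)}$ by inserting $i+1$ into one of the $i+1$ sites of $\pi^{(i)}$. The site immediately to the right of $v$ (if $\alpha=1$), or immediately to its left (if $\alpha=-1$), \emph{belongs} to $v$. A step destroys no hook, and it can create a hook only at the letter to which the chosen site belongs. We call a site \emph{inactive} if using it creates a hook, and \emph{active} otherwise. Apart possibly from the site of the largest letter, the inactive sites are those of the letters that look right but not up.

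\begin{example}
For the type $(1,-1)$, the letters of $31524$ that look right are $3$ and $5$, and those that look up are $1$ and $2$. So there are no hooks, and the inactive sites are the ones after $3$ and after $5$. Using the first of these gives $361524$, in which $362$ is an occurrence of $F$.
\end{example}

Let $A_v=1$ if $v$ looks right in $\pi$, and let $B_i=1$ if step $i$ uses an inactive site. Otherwise these numbers are $0$. Thus $h(\pi)=\sum_iB_i$.

A \emph{marker at time} $i_0$ is either a letter of $\pi^{(i_0)}$ or an imaginary letter $\infty$ to the right of everything. Let $X_v=1$ if $v$ is to the left of the marker, and $X_v=0$ otherwise. Let $J_i$ be the number of inactive sites of $\pi^{(i)}$ to the left of the marker. The site of a letter joins this count if the letter looks right, and leaves the count when it is first used. Hence
\begin{equation}\label{eq:J}
J_i=J_{i_0}+\sum_{j=i_0}^{i-1}\big(X_jA_j-X_{j+1}B_j\big)+O(1)\qquad(i\ge i_0),
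\end{equation}
where the error term accounts for the sites of the letters $i_0$ and $i$.

\section{A random walk on the circle}\label{sec:walk}

Throughout this section and the next, $t$ and $T$ are as in Theorem~\ref{th:gibbs}, and $\Lambda=\Li(w)$. Constants implied by the $O$-notation may depend on $t$. Constants written $c$ or $C$ do not.

Think of $\tau\in[0,1]$ as the time $i/n$, and define $a=a(\tau)$ by $\tau=\varphi_t(a)$. For $b\in[0,1]$ let
\[
\theta=-\log(1-wa),\qquad g=1-te^\theta,\qquad m=\frac{(1-a)\theta}{a\Lambda},\qquad \xi_b=1+\frac{\log(1-wab)}{\theta}.
\]
Since $t>0$, these are smooth functions of $\tau\in[0,1]$. Further, let
\[
q(\tau,y)=\frac{e^{-\theta y}-e^{-\theta}}{1-e^{-\theta}},\qquad
\Phi(\tau,\xi)=\int_0^\xi\big(1-g\,q(\tau,y)\big)\,dy,\qquad
\psi=\frac{1-e^{-\theta}}{\theta},
\]
and $\bar q(\tau)=\int_0^1q(\tau,y)\,dy$. A prime denotes the derivative with respect to $\tau$.

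\begin{lemma}\label{lem:calc}
We have $\theta(1)=m(0)=0$, $m(1)=\rho(t)$, and the following.
\begin{enumerate}
\item[(i)] $\theta'=-g/m$ and $g'=(1-g)g/m$.
\item[(ii)] $(m\xi_b)'=\Phi(\tau,\xi_b)$. In particular $m'=\Phi(\tau,1)=1-g\bar q$.
\item[(iii)] $\int_\tau^1(1-\xi_b)=\Li(wab)/\Lambda$, where $a=a(\tau)$.
\item[(iv)] $\int_0^1(\log m+\log\psi+\tau/m)\,d\tau=\log\rho(t)$.
\item[(v)] $|g|\le T$, $\ \tau/2\le m\le T\tau$, and $|\theta|\le2T\log(1/\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a'=-a\Lambda/\theta=-(1-a)/m$ and $g=w(1-a)/(1-wa)$. These give (i) and (iii). For (ii), write $m\xi_b=\frac{1-a}{a\Lambda}\log\frac{1-wab}{1-wa}$ and use $1-e^{-\theta}=wa$. Both sides are then found to equal
\[
\frac{\xi_b}{a}-\frac{g\,(1-b)}{\theta\,(1-wab)}.
\]
For (iv), note that $m\psi=\rho(t)(1-a)$, and that $\log(1-a)+\tau/m$ is the derivative of $\tau\log(1-a)$, which vanishes at both ends of $[0,1]$.

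If $t<1$, then $0\le g\le1$ and $\bar q\le1/2$. If $t>1$, then $1-t\le g\le0$ and $0\le\bar q\le1$. In both cases $1/2\le m'\le T$, and (v) follows from (i).
\end{proof}

Write $\theta_i,g_i,m_i,\psi_i$ for the values at $\tau=i/n$. We build a permutation from numbers $y_1,\dots,y_n\in[0,1)$ as follows. Give each active site of $\pi^{(i)}$ the weight $1$, and each inactive site the weight $1-g_i=te^{\theta_i}$, which lies between $t$ and $1$. Let $M_i$ be the total weight. Divide $[0,1)$ into intervals, one for each site from left to right, with lengths proportional to the weights. Step $i$ uses the site whose interval contains $y_{i+1}$. Let
\[
r_i=\frac{M_i}{nm_i}\qquad\text{and}\qquad D=\sum_{i=1}^{n-1}(r_i-1-\log r_i)\ \ge0 .
\]

For $1\le v,v+\beta\le n$, let $\Delta_v$ be the fractional part of $y_v-y_{v+\beta}$. Then
\begin{equation}\label{eq:frac}
\one[y_{v+\beta}>y_v]=\Delta_v+y_{v+\beta}-y_v .
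\end{equation}
This way of counting ascents goes back to Stanley~\cite{Stanley}. Let $U$ be the law under which the $y_i$ are independent and uniform. Then $y_1$ and the $\Delta_v$ are independent and uniform as well.

Let $Q$ be the law under which $y_1$ and the $\Delta_v$ are independent, $y_1$ is uniform, and $\Delta_v$ has the density $e^{-\theta_v\Delta}/\psi_v$ on $[0,1)$. Under $Q$ the $y_i$ form a random walk on the circle, and each $y_v$ is uniform and independent of $\Delta_v$. Given $y_v=y$, the probability that $y_{v+\beta}>y_v$ is $q(v/n,y)$.

One step changes the total weight of the sites to the left of a given letter by $O(1)$. Indeed, it adds one site, changes the status of at most two others, and changes each inactive weight by $O(1/n)$. Since $M_i\ge\min(1,t)\,i$, the \emph{fraction} of the weight that lies to the left of a given letter changes by $O(1/i)$ at step $i$. The same is true of the fraction carried by the inactive sites to its left.

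Call $v$ a \emph{mismatch} if $A_v\neq\one[y_{v+\beta}>y_v]$, and let $\nu$ be the number of mismatches. The fraction of the weight to the left of $i$ in $\pi^{(i)}$ is $y_i+O(1/i)$. So a mismatch with $\{v,v+\beta\}=\{i,i+1\}$ requires $|y_{i+1}-y_i|=O(1/i)$. Given $y_1,\dots,y_i$, this has $Q$-probability $O(1/i)$. Therefore
\begin{equation}\label{eq:nu}
\E_Q\,e^{\lambda\nu}\le n^{O(1)}\qquad\text{for every fixed }\lambda .
\end{equation}

\begin{lemma}\label{lem:change}
For every set $\mathcal E\subseteq S_n$,
\[
\sum_{\pi\in\mathcal E}t^{h(\pi)}=n!\,\rho(t)^n\;\E_Q\Big[\one[\pi\in\mathcal E]\,\exp\big(-D+O(\nu+\log n)\big)\Big].
\]
\end{lemma}

\begin{proof}
Under $U$ the probability of $\pi$ is $\prod_i(te^{\theta_i})^{B_i}/M_i$. So the left-hand side is the $U$-expectation of $\one[\pi\in\mathcal E]\prod_iM_ie^{-\theta_iB_i}$. Take the marker $\infty$, so that $M_i=i+1-g_iJ_i$. Then
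\[
\sum_i\log M_i=\sum_i\Big(\log(nm_i)-1+\frac{i+1}{nm_i}\Big)-\sum_i\frac{g_iJ_i}{nm_i}-D .
\]
By Lemma~\ref{lem:calc}(i), $g_i/(nm_i)=\theta_i-\theta_{i+1}+O(n^{-2})$. Summing by parts, and using \eqref{eq:J} and $\theta_n=0$, we get
\[
\sum_i\frac{g_iJ_i}{nm_i}=\sum_i\theta_i(A_i-B_i)+O(1).
\]
The terms in $B_i$ cancel against the factors $e^{-\theta_iB_i}$. By \eqref{eq:frac} and another summation by parts, $\sum_v\theta_vA_v=\sum_v\theta_v\Delta_v+O(\nu+1)$. Now $\exp(-\sum_v\theta_v\Delta_v)$ is $\prod_v\psi_v$ times the density of $Q$ with respect to $U$. Finally, Lemma~\ref{lem:calc}(iv) gives
\[
\sum_i\Big(\log(nm_i)-1+\frac{i+1}{nm_i}\Big)+\sum_v\log\psi_v=\log\big(n!\,\rho(t)^n\big)+O(\log n).\qedhere
\]
\end{proof}

\section{The limit shape}\label{sec:shape}

We find the limit shape by following markers. Given a marker, let $L_i$ be the weight of the sites of $\pi^{(i)}$ to its left, and let $x_i=L_i/M_i$. Let $\kappa_i=(1-g_i)J_i/M_i\in[0,1]$ be the fraction of the weight carried by the inactive sites to its left.

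\begin{lemma}\label{lem:average}
Let $0<\delta,\eta<1/2$ and $i_0=\lceil\delta n\rceil$. Choose a marker at time $i_0$ as a function of $y_1,\dots,y_{i_0}$. There is a $c=c(\delta,\eta,T)>0$ such that, for large $n$ and with $Q$-probability at least $1-e^{-cn}$, the following hold for all $i_0\le i\le n$:
\begin{gather}
\Big|L_i-L_{i_0}-\sum_{j=i_0}^{i-1}\big(\Phi(j/n,x_j)+g_j\kappa_j(1-r_j)\big)\Big|\le\eta n,\label{eq:L}\\
\Big|\sum_{j=i_0}^{i-1}(X_j-x_j)\Big|\le\eta n.\label{eq:X}
\end{gather}
\end{lemma}

\begin{proof}
The weight $L_i$ is the number of sites to the left of the marker, minus $g_iJ_i$. By Lemma~\ref{lem:calc}(i) we have $(g_{j+1}-g_j)J_j=g_j\kappa_jr_j+O(1/n)$. So \eqref{eq:J} gives
\[
L_i-L_{i_0}=\sum_{j=i_0}^{i-1}\big(X_j(1-g_jA_j)+g_jX_{j+1}B_j-g_j\kappa_jr_j\big)+O(1).
\]

Let $\G_j$ be the $\sigma$-field generated by $y_1,\dots,y_j$. By Lemma~\ref{lem:calc}(v), the steps of the walk after time $i_0$ have densities bounded below by a positive constant that depends only on $\delta$ and $T$. Given $\G_{j-\ell}$, the law of $y_{j-1}$ is therefore within total variation distance $\gamma$ of the uniform law, where $\gamma=\gamma(\ell,\delta,T)\to0$ as $\ell\to\infty$. Here and below $j\ge i_0+\ell$.

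Outside an event of conditional probability $O(\ell/n)$, we have $X_j=\one[y_j<x_{j-\ell}]$ and $A_j=\one[y_{j+\beta}>y_j]$. Also $x_j=x_{j-\ell}+O(\ell/n)$. Hence
\[
\E_Q[X_j\mid\G_{j-\ell}]\approx x_j\qquad\text{and}\qquad \E_Q[X_j(1-g_jA_j)\mid\G_{j-\ell}]\approx\Phi(j/n,x_j),
\]
where $\approx$ allows an error of $2T\gamma+O(\ell/n)$.

Next, let $I_j\subseteq[0,1)$ be the union of the intervals of the inactive sites to the left of the marker, so that $I_j$ has measure $\kappa_j$. If $f(y_j,\cdot)$ is the conditional density of $y_{j+1}$, then
\[
\E_Q[X_{j+1}B_j\mid\G_j]=\int_{I_j}f(y_j,y)\,dy .
\]
The measure of $I_j\cap[0,y]$ changes by $O(1/n)$ in one step, uniformly in $y$, and $f(y_j,\cdot)$ has bounded variation. So we may replace $I_j$ by $I_{j-\ell}$ at a cost of $O(\ell/n)$. Since $\int_0^1f(z,y)\,dz=1$, it follows that $\E_Q[X_{j+1}B_j\mid\G_{j-\ell}]\approx\kappa_j$.

Choose $\ell=\ell(\delta,\eta,T)$ so that $\gamma\le\eta/(10T^2)$. The variables $X_j$, $X_j(1-g_jA_j)$ and $g_jX_{j+1}B_j$ are $\G_{j+1}$-measurable and at most $T$ in absolute value. Subtract from each its expectation given $\G_{j-\ell}$. Along each residue class of $j$ modulo $\ell+1$ we obtain martingale differences, and Azuma's inequality completes the proof.
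\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gibbs}]
Let $E_i=M_i-nm_i$. For the marker $\infty$ we have $L_i=M_i$ and $x_i=1$. So \eqref{eq:L} and Lemma~\ref{lem:calc}(ii) give
\begin{equation}\label{eq:E}
|E_i-E_{i_0}|\le\sum_{j=i_0}^{i-1}|g_j|\,|1-r_j|+2\eta n .
\end{equation}

\emph{Proof of} (a). The upper bound follows from Lemma~\ref{lem:change} and \eqref{eq:nu}. For the lower bound, note that $|g_j|\,|1-r_j|=|\theta'(j/n)|\,|E_j|/n$, that $\theta'$ is bounded for fixed $t$, and that $E_i=O(\delta n)$ for $i\le i_0$. Gronwall's inequality, applied to \eqref{eq:E}, gives $\max_i|E_i|=O((\delta+\eta)n)$, with an implied constant that depends on neither $\delta$ nor $\eta$. So $\max_i|E_i|/n\to0$ in $Q$-probability. For fixed $t$ the $r_i$ lie between two positive constants, so $D/n\to0$ in $Q$-probability too. By \eqref{eq:nu} the same is true of $\nu/n$, and Lemma~\ref{lem:change} gives (a).

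\emph{Proof of} (b) \emph{and} (c). We may assume that $\eps<1$. Let $\delta=\eps/10$. Choose at most $2/\delta$ values of $b$ so that every point of $[0,1]$ is within $\delta$ of one of the numbers $\varphi_t(b)$. For each of these $b$, choose the marker at time $i_0$ for which $L_{i_0}$ is closest to $nm_{i_0}\xi_b(i_0/n)$.

Call an outcome \emph{good} if $D\le\eta^2n$ and if \eqref{eq:L} and \eqref{eq:X} hold for all these markers and for $\infty$. By Lemma~\ref{lem:average},
\[
\E_Q\big[\one[\text{not good}]\,e^{-D}\big]\le e^{-cn}
\]
for large $n$, with $c=c(\delta,\eta,T)>0$. Suppose that $\mathcal E$ contains no permutation produced by a good outcome. Then Lemma~\ref{lem:change}, the Cauchy--Schwarz inequality, \eqref{eq:nu} and (a) give $P_t(\mathcal E)\le e^{-cn/3}$ for large $n$. It remains to describe the permutations produced by good outcomes. In what follows $C$ depends only on $\delta$ and $T$.

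For $j\ge i_0$ we have $m_j\ge\delta/2$ and $r_j\le C$, so that $(1-r_j)^2\le C(r_j-1-\log r_j)$. Hence
\begin{equation}\label{eq:r}
\sum_{j=i_0}^{n-1}|1-r_j|\le C\eta n .
\end{equation}
In particular $|E_j|\le C\eta n$ for some $j\ge i_0$. By \eqref{eq:E} the same then holds for all $j\ge i_0$. Since $M_n=n-wJ(\pi)+O(1)$ and $m(1)=\rho(t)$, and since $\eta$ is arbitrary, this proves (c).

Now consider the marker chosen for $b$, and let $E'_i=L_i-nm_i\xi_b(i/n)$. The choice of the marker and the bound on $E_{i_0}$ give $|E'_{i_0}|\le C\eta n$. Moreover,
\[
|x_j-\xi_b(j/n)|\le |E'_j|/(nm_j)+|1-r_j| .
\]
The function $\Phi$ is $T$-Lipschitz in its second argument. So \eqref{eq:L}, \eqref{eq:r} and Lemma~\ref{lem:calc}(ii) give
\[
|E'_i|\le \frac Cn\sum_{j=i_0}^{i-1}|E'_j|+C\eta n ,
\]
and thus $|E'_i|\le C\eta n$ by Gronwall's inequality. We now use \eqref{eq:X} and Lemma~\ref{lem:calc}(iii). For every $\tau\ge\delta$, the number of letters that exceed $\tau n$ and lie to the right of the marker is within $C\eta n$ of
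\[
n\,\Li(wab)/\Lambda=n\,\mu_t\big([\varphi_t(b),1]\times[\tau,1]\big).
\]
Choose $\eta$ so that $C\eta\le\delta$. Taking $\tau=\delta$ shows that the position of the marker in $\pi$ is within $3\delta n$ of $\varphi_t(b)n$. The two functions compared in the definition of $\dist$ are $1$-Lipschitz in each variable, up to an error of $1/n$. Therefore $\dist(\pi,\mu_t)\le10\delta=\eps$, which proves (b).
\end{proof}

We also need a lower bound at $t=0$. For the type of $F$ it follows from Zagier's theorem, but the following argument works for all four types.

\begin{proposition}\label{prop:zero}
The number $Z_n(0)$ of permutations with no hooks is at least $n!\,\rho_0^{\,n}e^{-o(n)}$.
\end{proposition}

\begin{proof}
Fix $t\in(0,1)$, with the functions and the law $Q$ defined above. Let $i_1=\lceil\sqrt n\,\rceil$, and start from the monotone permutation of length $i_1$ in which no letter looks right. For $i\ge i_1$, use $y_{i+1}$ to choose among the $K_i$ active sites, now with equal weights and with weight $0$ on the inactive sites. The result has no hooks, so
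\[
Z_n(0)\ge\E_U\prod_{i=i_1}^{n-1}K_i=\E_Q\Big[\prod_{i=i_1}^{n-1}K_i\prod_v\psi_ve^{\theta_v\Delta_v}\Big].
\]
We have $K_i=i-\sum_{v<i}A_v+O(1)\ge\sqrt n-O(1)$. As before, each later step gives a mismatch with conditional probability $O(n^{-1/2})$. The mean of $\Delta_v$ is $\bar q(v/n)$. Let $k(\tau)=\int_0^\tau(1-\bar q)$, so that $\tau/2\le k\le m\le\tau$. By \eqref{eq:frac} and Azuma's inequality, with $Q$-probability tending to $1$ we have $K_i\ge(1-o(1))\,n\,k(i/n)$ for all $i\ge i_1$, and $\sum_v\theta_v\Delta_v=n\int_0^1\theta\bar q+o(n)$.

Integration by parts gives $\int_0^1\theta\bar q=\int_0^1g(\tau-k)/m$. By Lemma~\ref{lem:calc}(iv),
\[
\liminf_n\frac1n\log\frac{Z_n(0)}{n^n}\ge\log\rho(t)+\int_0^1\Big(\log\frac km-\frac{\tau-g(\tau-k)}{m}\Big)d\tau .
\]
Now let $t\to0$. For each $\tau>0$ we have $g\to1$, by Lemma~\ref{lem:calc}(v), and hence $m-k=\int_0^\tau(1-g)\bar q\to0$. The integrand is bounded and tends to $-1$. So the right-hand side tends to $\log\rho_0-1$.
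\end{proof}

\section{Avoiding a hook pattern}\label{sec:patterns}

If the corner of $p$ is empty, then an avoider of $p$ may have hooks, but it very rarely has many. We identify a permutation with the set of points $(i,\pi_i)$.

\begin{lemma}\label{lem:few}
Let $p$ be a hook pattern with empty corner, and let $\delta,C>0$. For large $n$, at most $n!\,e^{-Cn}$ permutations in $S_n(p)$ have more than $\delta n$ hooks of the type of $p$.
\end{lemma}

\begin{proof}
Let $k$ be the length of $p$, and fix an integer $R\ge\max(2,50(k+1)/\delta)$. At \emph{scale} $G$, the point $(i,\pi_i)$ lies in the \emph{cell} $(\lceil Gi/n\rceil,\lceil G\pi_i/n\rceil)$. Each cell splits into $R^2$ \emph{subcells}, which are the cells at scale $GR$. Call a cell \emph{full} if each of its subcells contains a point. Call a point \emph{central} if, inside its cell, there are at least $k+1$ columns of subcells on each side of it, and likewise for rows. For large $n$, fewer than $\delta n/10$ points are not central. We discard two small sets of permutations.

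First, the number of permutations with $|\pi_{i+1}-\pi_i|\le n/G_0$ for at least $\delta n/10$ indices $i$ is at most $2^nn^n(2/G_0)^{\delta n/10}$. Choose $G_0$ so that this is less than $n!\,e^{-(C+1)n}$. Discard these permutations and their inverses.

Second, let $n_z$ be the number of points in the cell $z$ at scale $G$, and let
\[
H(G)=\sum_z\frac{n_z}n\log\frac{G^2n_z}n\ \ge0 .
\]
The number of permutations with prescribed $n_z$ is the product of the factorials of the row and column sums, divided by $\prod_zn_z!$. This is at most $n!\,e^{-nH(G)+O(\log n)}$. In a cell that is not full, the distribution of the points over the subcells has relative entropy at least $\log(R^2/(R^2-1))\ge R^{-2}$ with respect to the uniform distribution. So if at least $\delta n/10$ points lie in such cells, then $H(GR)\ge H(G)+\delta/(10R^2)$. Take an integer $s\ge10R^2(C+1)/\delta$, and discard the permutations with $H(G_0R^s)\ge C+1$. For large $n$ we have now discarded at most $n!\,e^{-Cn}$ permutations in all.

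Let $\pi$ be a remaining permutation with more than $\delta n$ hooks. We show that it contains $p$. At some scale $G=G_0R^j$ with $j<s$, fewer than $\delta n/10$ points lie in cells that are not full. A hook $v=\pi_i$ involves the three points $v$, $\pi_{i+\alpha}$ and $v+\beta$, and each point is involved in at most three hooks. So there is a hook whose three points are central and lie in full cells, and for which $\pi_{i+\alpha}$ is more than $n/G$ above $v$ and $v+\beta$ is more than $n/G$ to the right of $v$. The three cells have the form $(x,y)$, $(x,y')$ and $(x',y)$, with $x'>x$ and $y'>y$.

These three points play the roles of the pivot and its partners. To each other letter of $p$ we assign its own column of subcells. We take it within column $x$ if the letter is to the left of the value partner, and within column $x'$ otherwise. In the same way we assign it its own row of subcells, within row $y$ if it is smaller than the position partner, and within row $y'$ otherwise. As the three points are central, this can be done so that all $k$ letters are in the order prescribed by $p$. Since the corner is empty, no letter is sent to the cell $(x',y')$. So every assigned subcell contains a point, and these points complete an occurrence of $p$.
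\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
A permutation with no hooks avoids $p$. So $|S_n(p)|\ge n!\,\rho_0^{\,n}e^{-o(n)}$ by Proposition~\ref{prop:zero}.

By Lemma~\ref{lem:few} with $C=1$, and since $e^{-1}<\rho_0$, an exponentially small proportion of $S_n(p)$ has more than $\delta n$ hooks. For $0<t<1$, the number of permutations with at most $\delta n$ hooks is at most $t^{-\delta n}Z_n(t)$. So Theorem~\ref{th:gibbs}(a) gives
\[
\limsup_n(|S_n(p)|/n!)^{1/n}\le t^{-\delta}\rho(t).
\]
Letting $\delta\to0$ and then $t\to0$ proves the first claim.

Let $c$ be the constant of Theorem~\ref{th:gibbs}(b) for $\eps/2$ and $T=2$. Choose $t>0$ so small that $\rho(t)<\rho_0e^{c/4}$ and that the distribution functions of $\mu_t$ and $\mu_0$ differ by at most $\eps/2$. Then choose $\delta$ with $t^{-\delta}<e^{c/4}$. The number of permutations with at most $\delta n$ hooks and with $\dist(\pi,\mu_0)>\eps$ is at most
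\[
t^{-\delta n}Z_n(t)\,P_t\big(\dist(\pi,\mu_t)>\eps/2\big)\le n!\,\rho_0^{\,n}e^{-cn/2+o(n)} .
\]
This proves the second claim.
\end{proof}

For part (b) we leave a small square in the top right corner of the diagram empty. This costs $O(\eps^2)$ in the exponent. It also permits some hooks, and these gain a multiple of $\eps^2\log(1/\eps)$.

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $\eps>0$ be small and let $t=\eps^2/4$. Write $n=N+2r$ with $r=\lceil\eps n/(1+2\eps)\rceil$, so that $\eps N\le r\le\eps N+O(1)$. Euler's reflection formula for the dilogarithm gives
\begin{equation}\label{eq:rho}
\log(\rho(t)/\rho_0)=\rho_0\,t\log(1/t)+O(t)\qquad(t\to0).
\end{equation}

Take $\pi\in S_N$ with $h\le r/2$ hooks. Call the last letter \emph{exceptional} if $\alpha=1$, and the largest letter \emph{exceptional} if $\beta=1$. Exceptional letters are not hooks. Choose a set $V_1$ consisting of the hooks and $r-h$ non-exceptional letters that do not look right. Choose a set $V_2$ consisting of the hooks and $r-h$ non-exceptional letters that do not look up.

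We now add $2r$ letters. The $r$ \emph{top letters} are larger than all other letters. They are placed, in any order, in the sites that belong to the letters of $V_1$. The $r$ \emph{right letters} are placed, in any order, at the end. There is one for each $v\in V_2$, and its value is adjacent to that of $v$, on the side given by $\beta$. Let $\pi'\in S_n$ be the result. All our choices can be recovered from $\pi'$.

We claim that every hook of $\pi'$ is an old letter in $V_1\cap V_2$. No top letter looks up, and no right letter looks right. An exceptional last letter has only right letters after it, and none of these is adjacent to it in value, so it does not look right. In the same way an exceptional largest letter does not look up. Any other old letter looks up in $\pi'$ if and only if it did so in $\pi$ or lies in $V_1$. It looks right in $\pi'$ if and only if it did so in $\pi$ or lies in $V_2$. The claim now follows from the choice of $V_1$ and $V_2$.

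So in an occurrence of $p$ in $\pi'$, the position partner would be a top letter and the value partner would be a right letter. But no letter of $\pi'$ is both above a top letter and to the right of a right letter. As the corner of $p$ is not empty, $\pi'$ avoids $p$.

We next count the choices. By Theorem~\ref{th:gibbs}(a) and \eqref{eq:rho},
\[
P_t(h>r/2)\le2^{-r/2}Z_N(2t)/Z_N(t)\to0
\]
if $\eps$ is small. The number of letters that do not look right is $N-J(\pi)-h$. By Theorem~\ref{th:gibbs}(c), and since $\rho(t)\ge\rho_0$, this number is at least $(\rho_0-\eps)N$ with $P_t$-probability tending to $1$. Taking inverses exchanges the types $(\alpha,\beta)$ and $(\beta,\alpha)$, and exchanges looking up with looking right. So the same bound holds for the number of letters that do not look up.

For such a $\pi$, the number of ways to choose $V_1$ and to order the top letters is at least
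\[
r!\binom{\lfloor(\rho_0-\eps)N\rfloor-2}{r-h}\ge\Big(\frac r{2N}\Big)^h\big((\rho_0-3\eps)N\big)^r .
\]
The same is true for $V_2$ and the right letters. Since $(r/2N)^2\ge t$, we obtain
\[
|S_n(p)|\ge\tfrac12Z_N(t)\big((\rho_0-3\eps)N\big)^{2r}
\]
for large $n$. Finally $n!\le N!\,n^{2r}$, and so
\[
\liminf_n\frac1N\log\frac{|S_n(p)|}{n!\,\rho_0^{\,n}}\ge\log\frac{\rho(t)}{\rho_0}+2\eps\log\frac{1-3\eps/\rho_0}{1+2\eps}.
\]
The last term is $O(\eps^2)$. By \eqref{eq:rho} the right-hand side is positive when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dens}]
If $\dist(\pi,\mu_0)\to0$, then the density of $\sigma$ in $\pi$ tends to the probability that $k$ independent points with law $\mu_0$ form the pattern $\sigma$~\cite{HKMRS}. The map $\varphi_0$ is decreasing. So this probability is $k!\,\zeta(2)^{-k}$ times the integral of $\prod_l(1-a_lb_l)^{-1}$ over the region where $b_1>\dots>b_k$ and where $a_l>a_i$ whenever $\sigma_l<\sigma_i$. Expanding each factor as $\sum_{j_l\ge1}(a_lb_l)^{j_l-1}$ and integrating gives the stated series. For the increasing pattern the series is
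\[
\sum_{n_1>\dots>n_k\ge1}(n_1\cdots n_k)^{-2}=\frac{\pi^{2k}}{(2k+1)!},
\]
by the product formula for the sine. For $k=2$ the density of $12$ is thus $3/5$.
\end{proof}

\section{Concluding remarks}

Suppose that some letter of a bivincular pattern is tied to one letter by position and to another by value. Then the permutations with no hooks of a suitable type avoid the pattern, up to symmetry, whatever its other requirements are. By Proposition~\ref{prop:zero}, every such pattern has at least $n!\,\rho_0^{\,n}e^{-o(n)}$ avoiders. So $6/\pi^2$ is the smallest growth constant in this much larger family.

Our method does not determine the factor $e^{o(n)}$ in Theorem~\ref{th:main}(a). It also leaves open whether a growth constant and a limit shape exist for hook patterns with a non-empty corner. The first case to consider is $2|3\overline14$.

Longest increasing subsequences are not determined by the limit shape, but the shape suggests an answer. In the coordinates $u=-\log a$ and $v=-\log b$, the permuton $\mu_0$ becomes $\rho_0\,du\,dv/(e^{u+v}-1)$. For independent points with this law, the variational formula of Deuschel and Zeitouni~\cite{DZ} singles out the diagonal and gives the constant $\sqrt{\rho_0}\int_0^\infty(e^s-1)^{-1/2}\,ds=\sqrt6$. The letters of a Fishburn permutation are not independent, and we have not proved the corresponding statement.

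\begin{conjecture}
The length of a longest increasing subsequence of a uniformly random Fishburn permutation, or weak Fishburn permutation, of length $n$ is $(1+o(1))\sqrt{6n}$ in probability.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BCD} B. B\'enyi, A. Claesson and M. Dukes, Weak ascent sequences and related combinatorial structures, arXiv:2111.03159.

\bibitem{BFW} J. Borga, V. F\'eray and P. Winkler, Permutons, arXiv:2611.12104.

\bibitem{BMCDK} M. Bousquet-M\'elou, A. Claesson, M. Dukes and S. Kitaev, (2+2)-free posets, ascent sequences and pattern avoiding permutations, \emph{J. Combin. Theory Ser. A} 117 (2010), 884--909.

\bibitem{DZ} J.-D. Deuschel and O. Zeitouni, Limiting curves for i.i.d.\ records, \emph{Ann. Probab.} 23 (1995), 852--878.

\bibitem{DS} M. Dukes and B. E. Sagan, Difference ascent sequences, arXiv:2311.15370.

\bibitem{ES} N. Eriksen and J. Sj\"ostrand, Equidistributed statistics on matchings and permutations, \emph{Electron. J. Combin.} 21(4) (2014), P4.43.

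\bibitem{HKMRS} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath and R. M. Sampaio, Limits of permutation sequences, \emph{J. Combin. Theory Ser. B} 103 (2013), 93--113.

\bibitem{HJ} H.-K. Hwang and E. Y. Jin, Asymptotics and statistics on Fishburn matrices and their generalizations, \emph{J. Combin. Theory Ser. A} 180 (2021), 105413.

\bibitem{HJS} H.-K. Hwang, E. Y. Jin and M. J. Schlosser, Asymptotics and statistics on Fishburn matrices: dimension distribution and a conjecture of Stoimenow, \emph{Random Structures Algorithms} 62 (2023), 180--214.

\bibitem{Stanley} R. P. Stanley, Eulerian partitions of a unit hypercube, in \emph{Higher Combinatorics} (M. Aigner, ed.), Reidel, 1977, p.~49.

\bibitem{Starr} S. Starr, Thermodynamic limit for the Mallows model on $S_n$, \emph{J. Math. Phys.} 50 (2009), 095208.

\bibitem{Zagier} D. Zagier, Vassiliev invariants and a strange identity related to the Dedekind eta-function, \emph{Topology} 40 (2001), 945--960.

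\end{thebibliography}

\end{document}
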